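\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\Map}{\mathrm{Map}_{0}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\begin{center}
\textbf{Effros, Burgess and Unique Homogeneity in Complete Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent \textbf{Abstract.} We construct an infinite connected Polish group in which every continuous self-map is a constant or a translation. Thus there is an infinite Polish space in which any point is carried to any other by exactly one homeomorphism. The Effros Theorem rules this out for locally compact Polish spaces, and it was an open problem whether completeness alone does so. The construction is in ZFC, and also yields completely metrizable examples of every infinite weight.

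\bigskip

\noindent \textbf{Keywords:} Effros Theorem, uniquely homogeneous space, Polish group, Boolean group, normed group, Baire category, non-separability.

\noindent \textbf{Classification Numbers:} 54H11; 54E50; 22A05; 54H15.

\section{Introduction}

A space $Y$ is \textit{uniquely homogeneous} if for all $x,y\in Y$ exactly one autohomeomorphism of $Y$ takes $x$ to $y$. Spaces with one or two points are the trivial examples. Burgess \cite{Bur} asked in 1955 whether a non-trivial metric continuum can have this property. The negative answer, due to Ungar \cite{Ung} in finite dimensions and to Barit and Renaud \cite{BarR} in general, was an early success of the Effros Open Mapping Principle \cite{Eff} in topology. We recall why the Principle is relevant, as this shows where to look for an example.

Suppose that a Polish group $G$ acts continuously and transitively on a uniquely homogeneous Polish space $Y$. After dividing by the kernel, the action is free. An evaluation map $G\rightarrow Y$ is then a continuous bijection, and by the Effros Theorem a homeomorphism. So $G$ is uniquely homogeneous. Inversion is a homeomorphism of $G$ fixing the neutral element, whence
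\[
g=g^{-1}\qquad (g\in G).
\]
If $Y$ is locally compact, such a $G$ is always available, namely the full homeomorphism group. But a locally compact group of exponent $2$ is zero-dimensional. If it has more than two points, one can interchange two small clopen sets while fixing a third point, a contradiction.

\bigskip

The Effros Theorem has since been extended to analytic groups by van Mill \cite{vMil2}, and beyond separability by Ostaszewski \cite{Ost}. None of its versions needs local compactness, and so one asks whether Burgess' problem has a negative answer for all complete spaces. Van Mill \cite{vMil1} showed in 1983 that it is not enough for $Y$ to be a Baire space: there is a non-trivial separable metrizable Baire group with no homeomorphisms other than translations. The existence of a non-trivial uniquely homogeneous \textit{Polish} space was left open; see Arhangel'skii and van Mill \cite{ArhM1}, and their survey \cite{ArhM2} for background. We show that such a space exists.

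\bigskip

All spaces below are metrizable. A \textit{continuum} is a non-empty compact connected space, and $\N=\{0,1,2,\dots\}$.

\bigskip

\noindent \textbf{Definitions. 1.} A group is \textit{Boolean} if, written additively, it satisfies $x+x=0$; it is then a vector space over $\F_{2}$. A \textit{norm} on it is a subadditive function $\|\cdot\|\geq 0$ vanishing exactly at $0$. The associated metric is $\|x+y\|$.

\noindent \textbf{2.} A map $h$ between Boolean groups is \textit{affine} if $x\mapsto h(x)+h(0)$ is a homomorphism.

\bigskip

\noindent \textbf{Theorem U (Unique homogeneity).} \textit{There is an infinite connected Polish Boolean group $P$ such that every continuous map $P\rightarrow P$ is a constant or a translation.}

\textit{In particular, $P$ is a uniquely homogeneous Polish space.}

\bigskip

\noindent \textbf{Theorem N (Non-separable version).} \textit{For every infinite cardinal $\kappa$ there is a connected, completely metrizable Boolean group of weight $\kappa$ whose only continuous self-maps are the constants and the translations.}

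\bigskip

The closest earlier results are those of \cite{vMil1} and \cite{ArhM1}; the latter has many uniquely homogeneous spaces with only trivial continuous self-maps. The standard way to obtain such examples is to list the unwanted maps and destroy them by transfinite recursion, which gives no control over completeness. Here we write down a Polish group $X$ in which \textit{every continuous self-map is affine} (\S 2.3). We then use Baire's theorem to find $d\in X$ such that $P:=X/\{0,d\}$ has no continuous endomorphisms except $0$ and the identity (\S\S 3.2--3.3).

Both steps rest on Theorem G of \S 2.2. It supplies a homomorphism between Polish Boolean groups which is constant on all small connected sets, but not on a certain large continuum.

Several of the ideas have well-known antecedents. Our basic groups consist of flat chains modulo $2$, cf. Fleming \cite{Fle}. The count in the Expansion Lemma is of the kind used for expander codes, cf. \cite{SipS}. Repeating a solenoid-like obstruction at every scale goes back to Cook's rigid continuum \cite{Cook}. Proposition 3 is an exact counterpart of Scheffer's theorem \cite{Sch} that pointed maps between compact connected abelian groups are homotopic to homomorphisms. Generic elements were used to control endomorphisms by Corner \cite{Cor1}.

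The proof of Theorem U uses only textbook facts. Theorem N needs in addition a known result on vector spaces with distinguished subspaces, quoted in \S 3.4. Further consequences, including a $\sigma$-compact example, are in \S 4.

\section{Chains, gates, affine maps}

If $\Lambda$ is a discrete subgroup of a normed Boolean group $H$, we norm $H/\Lambda$ by taking infima over cosets. The quotient is complete if $H$ is, and the quotient map takes each sufficiently small open ball about $0$ isometrically onto the ball of the same radius.

For a continuum $K$ with a base point, $\Map(K,H)$ denotes the group of continuous maps $K\rightarrow H$ vanishing at the base point, with the supremum norm. It is separable if $H$ is.

\subsection{Chains modulo 2}

Regard each edge of a finite graph $G$ (loops and multiple edges allowed) as an interval of length $1$. Let $M(G)$ be the group of Lebesgue measurable subsets of $G$ modulo null sets, under symmetric difference. Normed by the measure $|a|$, it is a Polish Boolean group.

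For the circle $\RZ$ put
\[
\B:=M(\RZ)/\{\emptyset ,\RZ\}.
\]
Sending $t$ to the class of $[0,t]$ defines an isometric embedding $\iota :\RZ\rightarrow \B$ with $\iota(0)=0$. Write $O:=\iota (\RZ)$.

\bigskip

\noindent \textbf{The graphs.} For $m\in \N$ let $q_{m}:=2^{m+5}$. The graph $G_{m}$ has vertex set $\mathbb{Z}/2^{m}\mathbb{Z}$ and base vertex $0$. At each vertex $i$ there start

\noindent (i) one edge from $i$ to $i+1$; these edges form a circle, the \textit{rim};

\noindent (ii) $q_{m}^{3}$ loops, the \textit{petals} at $i$, indexed by the points of the affine space $\F_{q_{m}}^{3}$.

\noindent Let $r_{m}:G_{m}\rightarrow \RZ$ collapse each petal to its vertex and identify the rim with $\RZ$ at constant speed, so that $r_{m}(i)=i2^{-m}$.

We define a continuous map $\sigma _{m}:G_{m+1}\rightarrow G_{m}$. It sends the vertices $2i$ and $2i+1$ to $i$. The number of edges starting at these two vertices is
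\[
2(q_{m+1}^{3}+1)=16q_{m}^{3}+2\leq q_{m}^{4},
\]
while $\F_{q_{m}}^{3}$ has at least $q_{m}^{4}$ lines. Assign distinct lines to these edges. Map each edge, at constant speed, along a path running once through each of the $q_{m}$ petals at $i$ indexed by its line. For the rim edge from $2i+1$ to $2i+2$, the path is to finish by also running along the rim edge from $i$ to $i+1$. Then:

\medskip

\noindent (A) $\sigma _{m}$ maps each edge, at speed $q_{m}$ or $q_{m}+1$, along a path with no repeated edge;

\noindent (B) the paths belonging to two distinct edges share at most one edge;

\noindent (C) $\dist(r_{m}\sigma _{m}(p),r_{m+1}(p))\leq 2^{-m}$ for $p\in G_{m+1}$.

\medskip

\noindent Here (B) holds because two lines meet in at most one point and each rim edge of $G_m$ is used only once. For (C), note that if $p$ is on an edge starting at $2i$ or $2i+1$, then both values lie in $[i2^{-m},(i+1)2^{-m}]$.

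\bigskip

\noindent \textbf{The groups.} Let $Z_{m}$ be the finite subgroup of $M(G_{m})$ generated by the rim and the petals, i.e. the group of cycles modulo $2$. Put
\[
\Gamma _{m}:=M(G_{m})/Z_{m},
\]
with quotient norm $|\cdot |$. The \textit{trace} of a piecewise linear path in $G_m$ is the set of points it visits an odd number of times, viewed in $M(G_m)$. The traces of closed paths form $Z_{m}$. So for $p\in G_{m}$ we may define $[p]\in \Gamma _{m}$ as the class of the trace of any such path from the base vertex to $p$. The map $p\mapsto [p]$ is continuous. For finite $F\subseteq G_{m}$ put $[F]:=\sum_{p\in F}[p]$. Note that any representative of $[F]$ is null or full on each edge whose interior misses $F$.

Restriction to the rim and to the individual petals identifies $\Gamma _{m}$, as a topological group, with a finite power of $\B$. (Each petal is identified with $\RZ$ so that its vertex is $0$.) Every coordinate of $[p]$ lies in $O$. The rim coordinate $\lambda _{m}:\Gamma _{m}\rightarrow \B$ satisfies
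\begin{equation}
\lambda _{m}[p]=\iota (r_{m}(p)),\qquad |\lambda _{m}x|\leq 2^{-m}|x|.  \label{rim}
\end{equation}

For $a\in M(G_{m+1})$ let $s_{m}a$ be the set of points of $G_{m}$ having an odd number of $\sigma _{m}$-preimages in $a$. This defines a homomorphism which takes the trace of a path to the trace of its image. So it induces a homomorphism $\Gamma _{m+1}\rightarrow \Gamma _{m}$, also written $s_{m}$. We have
\begin{equation}
s_{m}[p]=[\sigma _{m}(p)],\qquad |s_{m}a|\leq (q_{m}+1)|a|,  \label{push}
\end{equation}
the inequality being valid both in $M(G_{m+1})$ and in $\Gamma _{m+1}$.

Non-zero members of $Z_{m}$ have measure at least $1$. So each $x\in \Gamma _{m}$ with $|x|\leq 1/3$ has exactly one representative $\hat{x}$ of measure at most $1/3$, and $|\hat{x}|=|x|$. The map $x\mapsto \hat{x}$ is continuous. Indeed, if $|x|,|y|\leq 1/3$ and $|x+y|<1/3$, then $\hat{x}+\hat{y}+\widehat{x+y}$ is a member of $Z_m$ of measure less than $1$, so $|\hat{x}+\hat{y}|=|x+y|$.

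Finally, we introduce a second norm on $\Gamma _{m}$, which counts the points needed to approximate a class:
\[
N_{m}(x):=\inf \{\#F+q_{m}|x+[F]|:F\subseteq G_{m}\text{ finite}\}.
\]
It is subadditive, since $[F]+[F^{\prime }]=[F\triangle F^{\prime }]$, and
\begin{equation}
\min \{1,q_{m}|x|\}\leq N_{m}(x)\leq q_{m}|x|,\qquad N_{m}([p])\leq 1.  \label{count}
\end{equation}
Thus $N_{m}$ is a complete norm giving the same topology as $|\cdot |$.

\bigskip

\noindent \textbf{Expansion Lemma.} \textit{If $x\in \Gamma _{m+1}$ has $|x|=1/3$ and $N_{m+1}(x)<m+2$, then $|s_{m}\hat{x}|>1$ in $M(G_m)$.}

\bigskip

\noindent \textbf{Proof.} Write $q:=q_{m}$ and $n:=m+2$. As $q_{m+1}=2q$, there are $F$ with $\#F<n$ and a representative $b$ of $x+[F]$ with
\[
|b|<n/(2q)\leq 1/32.
\]
Then $c:=\hat{x}+b$ represents $[F]$, and $1/4<|c|<1$. So $c$ is full on no edge, and hence is carried by the edges $e_{1},\dots ,e_{k}$ whose interiors meet $F$. Here $k<n$.

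Put $c_{i}:=s_{m}(c\cap e_{i})$. By (A), $|c_{i}|\geq q|c\cap e_{i}|$. By (B), $|c_{i}\cap c_{j}|\leq 1$ for $i\neq j$. A point in exactly one $c_{i}$ lies in $s_{m}c$, so
\[
|s_{m}c|\geq q|c|-k(k-1)\geq q/4-n(n-1).
\]
Also $|s_{m}b|\leq n$, by (\ref{push}). Therefore
\[
|s_{m}\hat{x}|\geq q/4-n^{2}=2^{m+3}-(m+2)^{2}>1.\qquad \square
\]

\subsection{Gates}

\noindent \textbf{Definition.} A \textit{gate} is a complete separable normed Boolean group $S$, together with a continuum $\Sigma \subseteq S$ containing $0$ and continuous homomorphisms $\rho ,u_{0},u_{1},\dots $ from $S$ to $\B$, such that:

\noindent (G1) $\rho $ vanishes on every connected subset of $\{x:\|x\|<1\}$ that contains $0$;

\noindent (G2) $\rho (\Sigma )=O$, and $\Sigma \cap \rho ^{-1}(t)$ is connected for each $t\in O$;

\noindent (G3) the $u_{j}$ separate the points of $S$, and $u_{j}(\Sigma )\subseteq O$ for each $j$.

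\bigskip

We prove the following in \S 3.1.

\bigskip

\noindent \textbf{Theorem G.} \textit{A gate exists.}

\bigskip

The idea is as follows. We take $S$ inside the inverse limit of the $\Gamma_m$, with $\rho$ the limiting rim coordinate. To change $\rho$, points must move along many edges of $G_m$ for all large $m$. Such a movement is magnified at the level below, unless the detours through the petals cancel modulo $2$. The norm of $S$ allows too few points for that to happen.

For the rest of \S 2 fix a gate. We use (G1) only through the next result.

\bigskip

\noindent \textbf{Proposition 1.} \textit{For any pointed continuum $K$, the map $g\mapsto \rho \circ g$ is locally constant on $\Map(K,S)$. In particular, the set}
\[
\Psi (K):=\{\rho \circ g:g\in \Map(K,S)\}
\]
\textit{is countable.}

\bigskip

\noindent \textbf{Proof.} If $\|g+g^{\prime }\|<1$, then (G1) applies to the range of $g+g^{\prime }$, so $\rho \circ g=\rho \circ g^{\prime }$. Countability follows because $\Map(K,S)$ is separable. $\square $

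\subsection{Affine maps}

Call a normed Boolean group \textit{continuum-generated} if the continua containing $0$ generate a dense subgroup. Such a group is connected, since finite sums of these continua are again continua containing $0$.

Proposition 1 controls only the single homomorphism $\rho$. To control a separating family, we attach a new gate to each $u_{j}$, and repeat. Let $W$ be the set of finite sequences from $\N$, with empty sequence $\emptyset $, and let $wj$ denote $w$ followed by $j$. In the Polish group $S^{W}$ consider the equations
\begin{equation}
\rho (x_{wj})=u_{j}(x_{w})\qquad (w\in W,\ j\in \N).  \label{tree}
\end{equation}
Let $C$ be the set of their solutions in $\Sigma ^{W}$, and let $X$ be the closed subgroup of $S^{W}$ generated by $C$. All members of $X$ satisfy (\ref{tree}). Enumerate $W$ as $w_{0}=\emptyset ,w_{1},\dots $, with each $w$ preceding all the $wj$. Give $X$ the complete norm $\sum_{n}2^{-n}\min \{1,\|x_{w_{n}}\|\}$, and define $\rho _{w}:X\rightarrow \B$ by $\rho _{w}(x):=\rho (x_{w})$.

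\bigskip

\noindent \textbf{Proposition 2.} \textit{The set $C$ is a continuum containing $0$, and $\rho _{\emptyset }(C)=O$. So $X$ is an infinite continuum-generated Polish group. The homomorphisms $\rho _{w}$ separate the points of $X$.}

\bigskip

\noindent \textbf{Proof.} Let $C_{n}\subseteq \Sigma ^{\{w_{0},\dots ,w_{n}\}}$ be the compact set defined by those equations (\ref{tree}) that involve only $w_{0},\dots ,w_{n}$. Then $C_{0}=\Sigma $. If $w_{n+1}=wj$, the fibre of the projection $C_{n+1}\rightarrow C_{n}$ over $x$ is a copy of
\[
\Sigma \cap \rho ^{-1}(u_{j}(x_{w})),
\]
which is non-empty and connected by (G2) and (G3). A compact space mapping onto a continuum with connected fibres is connected. So by induction each $C_{n}$ is a continuum. Hence their inverse limit $C$ is a continuum, and it projects onto $\Sigma $. This gives $\rho _{\emptyset }(C)=O$, and clearly $0\in C$.

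If $x\in X$ and $\rho _{w}(x)=0$ for all $w$, then $u_{j}(x_{w})=0$ for all $w$ and $j$ by (\ref{tree}). So $x=0$ by (G3). $\square $

\bigskip

For a set $I$, let $c_{0}(I,X)$ be the group of families $(x_{\alpha })_{\alpha \in I}$ in $X$ such that $\{\alpha :\|x_{\alpha }\|>\varepsilon \}$ is finite for each $\varepsilon >0$, with the supremum norm. It is complete. The finitely supported families are dense, so it is continuum-generated, as are its quotients by discrete subgroups. For Theorem U only a one-point set $I$ is needed.

\bigskip

\noindent \textbf{Proposition 3.} \textit{Let $Q=c_{0}(I,X)/\Lambda $, with $\Lambda $ a discrete subgroup. Then:}

\noindent (i) \textit{for each pointed continuum $K$, the components of $\Map(K,Q)$ are singletons;}

\noindent (ii) \textit{every continuous map from a continuum-generated normed Boolean group $H$ into $Q$ is affine.}

\bigskip

\noindent \textbf{Proof.} (i) Put $\tilde{Q}:=c_{0}(I,X)$, and write $g_\alpha$ for the coordinates of $g\in\Map(K,\tilde Q)$. The maps $g\mapsto \rho _{w}\circ g_{\alpha }$ are locally constant by Proposition 1, and separate points by Proposition 2. So the components of $\Map(K,\tilde{Q})$ are singletons.

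Composition with the quotient map is a homomorphism
\[
\Map(K,\tilde{Q})\rightarrow \Map(K,Q).
\]
It is injective, as $K$ is connected and $\Lambda $ is discrete. It also takes small balls about $0$ isometrically onto balls about $0$. So it is a homeomorphism onto an open, hence closed, subgroup. That subgroup contains the component of $0$, which is therefore $\{0\}$.

(ii) Let $h:H\rightarrow Q$ be continuous, and put $T(x):=h(x)+h(0)$. Let $K\subseteq H$ be a continuum containing $0$, which we take as base point. For $x\in H$ define $g^{x}\in \Map(K,Q)$ by
\[
g^{x}(c):=T(x+c)+T(x).
\]
As $K$ is compact, $x\mapsto g^{x}$ is continuous. As $H$ is connected, $g^{x}=g^{0}$ by (i). That is, each $c\in K$ satisfies
\[
T(x+c)=T(x)+T(c)\quad \text{for all }x\in H.
\]
The elements $c\in H$ with this property form a closed subgroup. It contains every continuum through $0$, so it equals $H$. $\square $

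\section{Proofs}

\subsection{Proof of G}

\textit{The group.} Let $S$ consist of those $x=(x_{m})\in \prod_{m}\Gamma _{m}$ for which
\[
s_{m}x_{m+1}=x_{m}\quad (m\in \N)\qquad \text{and}\qquad N_{m}(x_{m})/(m+1)\rightarrow 0,
\]
and put
\[
\|x\|:=\sup\nolimits_{m}N_{m}(x_{m})/(m+1).
\]
This is a closed subgroup of the $c_{0}$-sum of a sequence of complete separable normed groups, so is complete and separable.

\medskip

\noindent \textit{The homomorphism $\rho $.} Consider the homomorphism $\delta _{m}:=\lambda _{m}s_{m}+\lambda _{m+1}$ from $\Gamma _{m+1}$ to $\B$. By (C), (\ref{rim}) and (\ref{push}),
\[
|\delta _{m}[p]|\leq 2^{-m},\qquad |\delta _{m}y|\leq \left( 2^{-m}(q_{m}+1)+2^{-m-1}\right) |y|\leq 2^{-m}q_{m+1}|y|.
\]
Writing $y=[F]+(y+[F])$ and taking the infimum over $F$ gives $|\delta _{m}y|\leq 2^{-m}N_{m+1}(y)$. So for $x\in S$
\[
|\lambda _{m}x_{m}+\lambda _{m+1}x_{m+1}|\leq 2^{-m}(m+2)\|x\|.
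\]
As $\sum 2^{-m}(m+2)<\infty $, the formula
\[
\rho (x):=\lim\nolimits_{m}\lambda _{m}x_{m}
\]
defines a continuous homomorphism $S\rightarrow \B$.

\medskip

\noindent \textit{Verification of }(G1). Let $K$ be a connected subset of the open unit ball of $S$ with $0\in K$. We show by induction on $m$ that
\begin{equation}
|x_{m}|<1/3\quad \text{for all }x\in K.  \label{small}
\end{equation}
For $m=0$ we have $N_{0}(x_{0})<1$, so $|x_{0}|<1/32$ by (\ref{count}). Assume (\ref{small}) for $m$, and put
\[
K^{\prime }:=\{x\in K:|x_{m+1}|\leq 1/3\text{ and }s_{m}\hat{x}_{m+1}=\hat{x}_{m}\}.
\]
This set contains $0$, and is closed in $K$ by continuity of $y\mapsto \hat{y}$.

If $x\in K^{\prime }$, then $N_{m+1}(x_{m+1})<m+2$ and $|s_{m}\hat{x}_{m+1}|=|x_{m}|<1/3$. So the Expansion Lemma excludes $|x_{m+1}|=1/3$. Thus $K^{\prime }$ lies in the relatively open set $\{x\in K:|x_{m+1}|<1/3\}$. On this set the map
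\[
x\mapsto s_{m}\hat{x}_{m+1}+\hat{x}_{m}
\]
is continuous, with values in the finite group $Z_{m}$, and $K^{\prime }$ is its zero set. So $K^{\prime }$ is also open in $K$. Hence $K^{\prime }=K$, which gives (\ref{small}) for $m+1$.

By (\ref{rim}) and (\ref{small}), $|\lambda _{m}x_{m}|<2^{-m}$ for all $m$ and $x\in K$. So $\rho $ vanishes on $K$.

\medskip

\noindent \textit{The continuum $\Sigma $, and }(G2). Let $L$ be the inverse limit of the graphs $G_{m}$ under the maps $\sigma _{m}$; it is a continuum. For $p=(p_{m})\in L$ put $\eta (p):=([p_{m}])_{m}$. By (\ref{push}) and (\ref{count}), $\eta (p)\in S$. The map $\eta $ is continuous, because each coordinate is continuous and $N_{m}([p_{m}])/(m+1)\leq 1/(m+1)$ for all $p$. So $\Sigma :=\eta (L)$ is a continuum. It contains $0$, the image of the sequence of base vertices.

By (C), $r(p):=\lim r_{m}(p_{m})$ exists, and $\dist(r(p),r_{m}(p_{m}))\leq 2^{1-m}$. By (\ref{rim}), $\rho \circ \eta =\iota \circ r$. Fix $t\in \RZ$ and put
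\[
A_{m}:=\{z\in G_{m}:\dist(r_{m}(z),t)\leq 2^{1-m}\}.
\]
This is a continuum: it consists of a closed arc of the rim, or the whole rim, with the petals attached there. By (C), $\sigma _{m}(A_{m+1})\subseteq A_{m}$. Moreover $r(p)=t$ iff $p_{m}\in A_{m}$ for all $m$. So $r^{-1}(t)$ is an inverse limit of continua, and is non-empty and connected. The same is then true of
\[
\Sigma \cap \rho ^{-1}(\iota (t))=\eta (r^{-1}(t)).
\]

\noindent \textit{Verification of }(G3). Each $\Gamma _{m}$ is a finite power of $\B$. Let the $u_{j}$ list all the coordinates of all the maps $x\mapsto x_{m}$. They separate points, and map $\Sigma $ into $O$ because every coordinate of $[p_m]$ lies in $O$. $\square $

\subsection{Marking points}

It remains to remove the unwanted endomorphisms of $X$. We do so by dividing by a generic finite subgroup. There are two things to prove: that homomorphisms into the quotient lift to $X$, and that the lift is determined by its value at one point. Since $X$ is not locally connected (see \S 4.4), the usual lifting criterion is unavailable, and both facts come from the countability in Proposition 1.

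\bigskip

\noindent \textbf{Marking Lemma.} \textit{Let $k\in \N$. For all $(d_{0},\dots ,d_{k})$ in a dense $\mathcal{G}_{\delta }$ subset of $X^{k+1}$ the following holds.}

\textit{The $d_{i}$ are linearly independent over $\F_{2}$; and if $D$ is their span and $\pi :X\rightarrow X/D$ is the quotient map, then $0$ and $\pi $ are the only continuous homomorphisms $X\rightarrow X/D$ vanishing at $d_{0}$.}

\bigskip

\noindent \textbf{Proof.} \textit{Step 1: two countable sets.} Put
\[
\Phi :=\{\rho \circ f:f\text{ is a continuous homomorphism }X\rightarrow S\}.
\]
A member of $\Phi $ is determined by its restriction to $C$, which lies in $\Psi (C)$. So $\Phi $ is countable.

For a finite Boolean group $A$, the principal $A$-coverings of $C$ are classified by the \v{C}ech group $\check{H}^{1}(C;A)$. As $C$ is compact and metrizable, this is a direct limit of a sequence of finite groups, so is countable. A non-empty clopen subset of such a covering has clopen image, so maps onto $C$. Hence the covering has finitely many components, each a continuum mapping onto $C$.

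Consider all triples $(K,p,z_{0})$ in which $K$ is a component of such a covering (for any $A$), $p:K\rightarrow C$ is the projection, and the base point $z_{0}\in K$ lies over $0$. Up to isomorphism there are countably many. For each triple and each $\psi \in \Psi (K)$, form the closed subgroup of $X\times \B$ generated by
\[
\{(p(z),\psi (z)):z\in K\}.
\]
By Proposition 1 these subgroups form a countable family $\mathcal{R}$. Let $\Delta \subseteq \B$ be the union of $\{0\}$ and all those sets
\[
\{t\in \B:(0,t)\in R\}\qquad (R\in \mathcal{R})
\]
which are finite. Then $\Delta $ is countable.

\medskip

\noindent \textit{Step 2: the choice of points.} We require that, for all $\varepsilon _{i}\in \F_{2}$,

\medskip

\noindent (a) $\rho _{\emptyset }(\varepsilon _{0}d_{0}+\dots +\varepsilon _{k}d_{k})\notin \Delta $, unless $\varepsilon _{0}=\dots =\varepsilon _{k}=0$;

\noindent (b) $\chi (d_{0})\neq 0$ for all non-zero $\chi \in \Phi $;

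\noindent (c) $\chi (d_{0})+\rho _{\emptyset }(\varepsilon _{1}d_{1}+\dots +\varepsilon _{k}d_{k})\neq 0$ for all $\chi \in \Phi $, unless $\varepsilon _{1}=\dots =\varepsilon _{k}=0$.

\medskip

\noindent Since $\rho _{\emptyset }\neq 0$, these conditions remove countably many fibres of non-zero continuous homomorphisms $X^{k+1}\rightarrow \B$. A proper closed subgroup of a connected group has empty interior, so these fibres are closed and nowhere dense. By Baire's theorem, (a)--(c) hold on a dense $\mathcal{G}_{\delta }$. Fix a tuple in this set. As $0\in \Delta $, it is linearly independent by (a).

\medskip

\noindent \textit{Step 3: lifting.} Let $\varphi :X\rightarrow X/D$ be a continuous homomorphism, and put
\[
E:=\{(x,y)\in X\times X:\varphi (x)=\pi (y)\}.
\]
This is a closed subgroup, and the first projection $p:E\rightarrow X$ is a principal $D$-covering, the pull-back of $\pi $. As $D$ is finite,
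\begin{equation}
\text{if }z_{n}\in E\text{ and }p(z_{n})\text{ converges, then a subsequence of }z_{n}\text{ converges.}  \label{proper}
\end{equation}
Let $K$ be the component of $z_{0}:=(0,0)$ in $p^{-1}(C)$, and let $E_{0}$ be the closed subgroup of $E$ generated by $K$. By (\ref{proper}), $p(E_{0})$ is a closed subgroup of $X$. It contains $p(K)=C$, so $p(E_{0})=X$.

The map $\psi (x,y):=\rho _{\emptyset }(y)$ on $K$ belongs to $\Psi (K)$. By (\ref{proper}) again, the subgroup
\[
R:=\{(x,\rho _{\emptyset }(y)):(x,y)\in E_{0}\}
\]
is closed in $X\times \B$. So it is the closed subgroup generated by the points $(p(z),\psi (z))$ with $z\in K$, and $R\in \mathcal{R}$. Now $D_{0}:=\{y:(0,y)\in E_{0}\}$ is a subgroup of $D$, and
\[
\{t:(0,t)\in R\}=\rho _{\emptyset }(D_{0}).
\]
This set is finite, so is contained in $\Delta $. By (a), $D_{0}=\{0\}$.

Thus $p:E_{0}\rightarrow X$ is a bijection, and by (\ref{proper}) a homeomorphism. So $E_{0}$ is the graph of a continuous endomorphism $T$ of $X$ with $\pi T=\varphi $.

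\medskip

\noindent \textit{Step 4: identifying the lift.} Suppose that $\varphi (d_{0})=0$. Then $T(d_{0})=\varepsilon d_{0}+e$, with $\varepsilon \in \F_{2}$ and $e$ in the span of $d_{1},\dots ,d_{k}$. Put $T^{\prime }:=T+\varepsilon \,\mathrm{id}$, so that $T^{\prime }(d_{0})=e$.

For every $w\in W$ the homomorphism $\rho _{w}T^{\prime }$ lies in $\Phi $. Applying (c) with $\chi =\rho _{\emptyset }T^{\prime }$ gives $e=0$. Then (b) gives $\rho _{w}T^{\prime }=0$ for all $w$, so $T^{\prime }=0$ by Proposition 2. Hence $\varphi =\varepsilon \pi $. $\square $

\subsection{Proof of U}

Take $d_{0}$ from the Marking Lemma with $k=0$, and put $P:=X/\{0,d_{0}\}$. By Proposition 2, $P$ is an infinite continuum-generated Polish Boolean group; in particular it is connected.

Let $h:P\rightarrow P$ be continuous. By Proposition 3, $T(x):=h(x)+h(0)$ is a continuous endomorphism of $P$. The homomorphism $T\pi :X\rightarrow P$ vanishes at $d_{0}$, so equals $0$ or $\pi $. Accordingly $h$ is the constant $h(0)$, or translation by $h(0)$.

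So the autohomeomorphisms of $P$ are the translations, and exactly one of these takes a given $x$ to a given $y$. $\square $

\subsection{Proof of N}

We use the following special case of the realization theorem for modules with distinguished submodules. See Corner \cite{Cor2} and G\"{o}bel and May \cite{GobM}, both building on Shelah \cite{She}; by \cite{GobM} one may take $k=4$.

\bigskip

\noindent \textbf{Rigid Subspaces Theorem.} \textit{For each infinite cardinal $\kappa $ there are an $\F_{2}$-vector space $V$ of dimension $\kappa $ and finitely many subspaces $V_{1},\dots ,V_{k}$ such that $0$ and the identity are the only linear maps $V\rightarrow V$ taking every $V_{i}$ into itself.}

\bigskip

Fix such spaces, put $V_{0}:=V$, and let $(e_{\alpha })_{\alpha \in I}$ be a basis of $V$. Take $d_{0},\dots ,d_{k}$, $D$ and $\pi $ from the Marking Lemma. For $v=\sum v_{\alpha }e_{\alpha }\in V$ and $x\in X$ write $v\otimes x:=(v_{\alpha }x)_{\alpha }\in c_{0}(I,X)$. As $D$ is finite, the finitely supported $D$-valued families form a discrete subgroup $\Lambda ^{\prime }$ of $c_{0}(I,X)$. Put
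\[
\Lambda :=\{v^{0}\otimes d_{0}+\dots +v^{k}\otimes d_{k}:v^{i}\in V_{i}\}\subseteq \Lambda ^{\prime },\qquad Q:=c_{0}(I,X)/\Lambda ,
\]
and let $\theta $ be the quotient map.

The group $Q$ is complete and continuum-generated, and has a dense set of size at most $\kappa $. For a sufficiently small $x\neq 0$ in $X$, the points $\theta (e_{\alpha }\otimes x)$ have mutual distances $\|x\|$. So $Q$ has weight $\kappa $.

For $\beta \in I$, the $\beta $-th coordinate induces a continuous homomorphism $\pi _{\beta }:Q\rightarrow X/D$. The common kernel of the $\pi _{\beta }$ is the discrete group $\Lambda ^{\prime }/\Lambda $.

By Proposition 3, it is enough to show that a continuous endomorphism $T$ of $Q$ is $0$ or the identity. For $\alpha ,\beta \in I$ the homomorphism
\[
X\rightarrow X/D,\qquad x\mapsto \pi _{\beta }T\theta (e_{\alpha }\otimes x),
\]
vanishes at $d_{0}$, since $V_{0}=V$. By the Marking Lemma it equals $a_{\beta \alpha }\pi $ for some $a_{\beta \alpha }\in \F_{2}$.

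Fix $\alpha $ and $x\notin D$. The element $T\theta (e_{\alpha }\otimes x)$ is represented by a member of $c_{0}(I,X)$, only finitely many of whose coordinates have norm at least $\|\pi x\|$. So $a_{\beta \alpha }=1$ for only finitely many $\beta $, and we may define a linear map $A:V\rightarrow V$ by $Ae_{\alpha }:=\sum_{\beta }a_{\beta \alpha }e_{\beta }$.

For $v\in V$, the continuous homomorphism $x\mapsto T\theta (v\otimes x)+\theta (Av\otimes x)$ takes its values in $\Lambda ^{\prime }/\Lambda $. As $X$ is connected, it vanishes:
\begin{equation}
T\theta (v\otimes x)=\theta (Av\otimes x)\qquad (v\in V,\ x\in X).  \label{matrix}
\end{equation}
For $v\in V_{i}$ and $x=d_{i}$ this gives $Av\otimes d_{i}\in \Lambda $. By the independence of $d_{0},\dots ,d_{k}$, it follows that $Av\in V_{i}$. So $A$ is $0$ or the identity. The elements $\theta (v\otimes x)$ generate a dense subgroup of $Q$, so by (\ref{matrix}) the same is true of $T$. $\square $

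\section{Complements}

\noindent \textit{1. A $\sigma $-compact example.} Let $H$ be any subgroup of $P$ containing $\pi (C)$. It is dense in $P$ and continuum-generated, so by Proposition 3 each continuous map $H\rightarrow H$ is affine. A continuous endomorphism of $H$ extends to the completion $P$, so is $0$ or the identity. Thus $H$ too has only constants and translations as continuous self-maps. The subgroup generated by $\pi (C)$ is $\sigma $-compact. So in the Barit--Renaud theorem local compactness can be replaced neither by completeness nor by $\sigma $-compactness.

\bigskip

\noindent \textit{2. Many examples.} There are $2^{\aleph _{0}}$ groups as in Theorem U such that every continuous map from one to another is constant. Indeed, the Kuratowski--Mycielski theorem \cite[Th. 19.1]{Kec} gives a Cantor set in $X$ whose points satisfy the Marking Lemma for $k=0$, and whose ordered pairs of distinct points satisfy it for $k=1$. For $d$ in this set let $\pi _{d}:X\rightarrow P_{d}:=X/\{0,d\}$ be the quotient map.

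Let $h:P_{d}\rightarrow P_{d^{\prime }}$ be continuous, with $d\neq d^{\prime }$. Then $\varphi :=(h+h(0))\circ \pi _{d}$ is a homomorphism vanishing at $d$. By the Marking Lemma for $(d,d^{\prime })$, one of $\varphi $ and $\varphi +\pi _{d^{\prime }}$ takes values in $\{0,\pi _{d^{\prime }}(d)\}$, so is zero by connectedness. It is not the second, since $\pi _{d^{\prime }}(d)\neq 0$. So $h$ is constant.

\bigskip

\noindent \textit{3. Continuous operations.} The group $P^{n}$ is continuum-generated. So by Proposition 3 and Theorem U, every continuous map $P^{n}\rightarrow P$ has the form
\[
(x_{1},\dots ,x_{n})\mapsto b+\varepsilon _{1}x_{1}+\dots +\varepsilon _{n}x_{n}\qquad (b\in P,\ \varepsilon _{i}\in \F_{2}).
\]
In particular, $P^{n}$ is a homogeneous Polish space whose full homeomorphism group is $P^{n}\rtimes GL_{n}(\F_{2})$.

\bigskip

\noindent \textit{4. Arcs and local connectedness.} The space $\Map([0,1],P)$, with base point $0$, is contractible. So by Proposition 3(i) every path in $P$ is constant, and likewise in $X$. A connected, locally connected Polish space is arcwise connected, so neither group is locally connected. By contrast, van Mill's incomplete example \cite{vMil1} is locally connected. We do not know whether an infinite uniquely homogeneous Polish space can be.

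\end{document}
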